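\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\tr{^{\rm T}}
\def\pr{{\rm pr}}
\def\var{{\rm var}}
\def\eff{_{\rm eff}}
\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\bp{{\bf p}}
\def\eps{\varepsilon}
\allowdisplaybreaks

\title{Efficient Dimension Reduction with Censored Data\\ under Minimal Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the hazard of a right censored event time is an unknown function of time and of $d$ linear indices of the covariates. We construct a semiparametrically efficient estimator of the indices, for every $d$, when the hazard has H\"older smoothness $\max(1,d/2)$ in the indices. No smoothness is required in time, of the censoring mechanism, or of the covariate distribution, and no initial estimator is assumed. For $d\ge3$ the threshold $d/2$ is exact. At smoothness $1<s<d/2$ the minimax rate is $n^{-(s+1)/(d+2)+o(1)}$, and every estimator fails to be root-$n$ consistent at some fixed distribution, even if the covariate distribution is known.
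\end{abstract}

\section{Introduction}

The model of \citet{cox} and most of its competitors relate an event time $T$ to covariates $X\in\R^p$ through one linear combination and a prescribed link. Dimension reduction removes both restrictions. It assumes only that
\begin{equation}\label{eq:model}
\pr(T\le t\mid X)=\pr(T\le t\mid\beta_0\tr X)
\end{equation}
for a $p\times d$ matrix $\beta_0$ with $d<p$. The censoring time may depend on all of $X$.

Early estimators in this model are due to \citet{lwc} and \citet{xia}. Following the approach of \citet{mazhu} for uncensored data, \citet{zml} derived the efficient score and proposed a kernel estimator that attains the information bound. Their theorem is our starting point, and we refer to its arXiv version. It assumes four derivatives for the index density, for conditional moments of the covariates, and for the event and censoring distributions given the index. It also assumes that the population estimating equation has a unique root. With a kernel of order $\nu$, its bandwidth conditions require $2\nu>d+2$, which for second order kernels leaves only $d=1$. \citet{sun} study a wider family of estimating equations, also under smoothness conditions on the index density and on censoring. Related work includes \citet{cwh} on single index hazards and \citet{hc20,hc22} on selecting the dimension and the model.

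Model (\ref{eq:model}) places no restriction on the censoring or on the covariates. We ask how smooth the hazard must be if no smoothness is assumed of either. 1) First, H\"older smoothness $\max(1,d/2)$ in the index suffices for efficient estimation, endpoint included. Thus a Lipschitz hazard is enough for $d\le2$, two derivatives for $d\le4$, and four for $d\le8$. The hazard need only be measurable in time, and the unique root condition is replaced by identifiability. 2) Second, for $d\ge3$ the threshold cannot be lowered by any estimator. 3) Third, we determine the minimax exponent for every smoothness $s>1$. It is $\min\{1/2,(s+1)/(d+2)\}$.

Several ingredients come from elsewhere. \citet{dkz} studied stratification on the index in single index hazard models. Removing a nuisance function by a high dimensional least squares projection is due to \citet{dn} for partially linear models. Thresholds of the type $d/2$ are familiar for functionals of regressions on observed covariates \citep{robins}, and \citet{rb} showed that information bounds may be unattainable. Our results below the threshold owe most to \citet{al}, who found the minimax exponent for a residual variance under a rough design. We adapt their close pairs corrected by interpolation, a device also found by \citet{dmrw}. We also follow their strategy for the lower bound, which uses cardinal polynomials, moment matching and small clusters. \citet{hl} treat conditional treatment effects under a rough design. Our exponent is the formal limit of theirs for a nonsmooth propensity score and an infinitely smooth effect. Those results do not cover (\ref{eq:model}), where the argument of the nuisance function is itself unknown and the risk sets change with time. Their rough design lower bounds also leave the covariate density unknown, whereas ours fixes it.

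Section \ref{sec:method} constructs the efficient estimator, Section \ref{sec:asym} states the results, and Section \ref{sec:discuss} discusses their limits. All proofs are in the Appendix.

\section{Methodology Development}\label{sec:method}

Follow-up ends at a finite time $\tau$, so the censoring time satisfies $C\le\tau$. We assume that $C$ and $T$ are independent given $X$. We observe independent copies of $(X,Z,\Delta)$, where $Z=\min(T,C)$ and $\Delta=I(T\le C)$. On $[0,\tau]$, $T$ has conditional hazard $\lambda_0(t,\beta_0\tr X)$ and cumulative hazard $\Lambda_0(t,\beta_0\tr X)$. Put $N(t)=\Delta I(Z\le t)$, $Y(t)=I(Z\ge t)$ and $\lambda_\beta(t,x)=\lambda_0(t,\beta\tr x)$. Then $dM(t)=dN(t)-Y(t)\lambda_{\beta_0}(t,X)dt$ defines a martingale.

The upper $d\times d$ block of every $\beta$ is the identity. We identify $\beta$ with the vector in $\R^q$, $q=(p-d)d$, that stacks the columns of its lower block. The parameter space is $\cB\subset\R^q$, and $x_l$ denotes the last $p-d$ coordinates of $x$.

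For functions of $(t,x)$ define
\[
\langle a,a'\rangle=E\int_0^\tau Y(t)a(t,X)a'(t,X)dt .
\]
This is the inner product of $L^2(\mu)$ for a finite measure $\mu$. Its norm is $\|\cdot\|$, and the sample versions are $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$. Let $P_\beta$ be the orthogonal projection in $L^2(\mu)$ onto the functions of $(t,\beta\tr x)$. In other words, $P_\beta a$ is the mean of $a(t,X)$ given $\beta\tr X$ and $Y(t)=1$. With $\nabla$ the gradient in the index, the efficient score of \citet{zml} is
\begin{equation}\label{eq:score}
S\eff=\int_0^\tau (W_0-P_{\beta_0}W_0)(t,X)\,dM(t),\qquad
W_0(t,x)=\frac{\nabla\lambda_0(t,\beta_0\tr x)}{\lambda_0(t,\beta_0\tr x)}\otimes x_l .
\end{equation}
Write $\cI=E(S\eff^{\otimes2})$, where $v^{\otimes2}=vv\tr$.

For $s\ge1$ let $r=\lceil s\rceil-1$. The H\"older norm $\|f\|_{(s)}$ of a function on $\R^d$ is the sum of the supremum norms of its derivatives of orders $0,\dots,r$ and the $(s-r)$-H\"older constants of those of order $r$. For the efficient estimator we take
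\begin{equation}\label{eq:s}
s=\max(1,d/2),\qquad H=n^{-1/(2s)} .
\end{equation}

We cannot expect to estimate $P_{\beta_0}W_0$ at any given rate, because it need not be smooth. We therefore use weights that are exactly orthogonal, within the sample, to local polynomials. Partition $\R^d$ into the $h$-cubes $Q=h(z+[0,1)^d)$, $z\in\mathbb Z^d$. For each $t$ and $Q$, take the subjects with $Y_i(t)=1$ and $\beta\tr X_i\in Q$. Regress their values $a(t,X_i)$ by least squares on the polynomials of degree at most $r$ in $\beta\tr X_i$. Call the fitted values $(\Pi a)_i(t)$ and the residuals $(Ra)_i(t)$. Both are well defined even when the design is singular, and $\Pi$ and $R$ are orthogonal projections for $\langle\cdot,\cdot\rangle_n$. Set
\[
U_n(\beta,h;a)=\frac1n\sum_{i=1}^n\int_0^\tau (Ra)_i(t)\,dN_i(t).
\]
For $d\le2$ this is a weighted log-rank statistic, stratified by cube. Let $M_n(\beta,h;a)$ be the same sum with $dM_i$ in place of $dN_i$. Its integrands are predictable, and
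\begin{equation}\label{eq:decomp}
U_n(\beta,h;a)=M_n(\beta,h;a)+\langle Ra,\lambda_{\beta_0}-\lambda_\beta\rangle_n+\langle Ra,R\lambda_\beta\rangle_n .
\end{equation}
By Taylor's theorem the last term is $O(h^s)$ for bounded $a$, whatever the censoring and the covariates may be.

Efficiency calls for many subjects per cube, that is, $nh^d\to\infty$. At $s=d/2$ the bound $O(h^s)$ is then too large. Step 3 below finds from the data a scale at which the last term of (\ref{eq:decomp}) is smaller than this bound.

We split the data into a main sample of size $n$ and two auxiliary samples of size $m=\lceil n^{3/4}\rceil$. Since $m/n\to0$, the split has no first order cost. The procedure is as follows.

\begin{enumerate}
\item Let $a_1,a_2,\dots$ list the sines and cosines of the linear forms in $(t,x)$ with rational coefficients. Let $\mathcal H=\{2^iH\le1:i=0,1,\dots\}$, and let $\cB_n$ be a maximal $n^{-1/2}$-separated subset of $\cB$. Using the main sample, find a minimizer $\wt\beta$ over $\cB_n$ of
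\[
J_n(\beta)=\max_{h\in\mathcal H}\ h^{-s}\sum_{k=1}^n2^{-k}|U_n(\beta,h;a_k)| .
\]

\item Put $b=1/\lceil\log n\rceil$. In the first auxiliary sample, take the subjects whose $\wt\beta\tr X_i$ lies in the $b^3$-cube containing $u$. Let $\wh\Lambda(t,u)$ be their Nelson--Aalen estimator and $m(t,u)$ the number of them at risk at $t$. With ${\bf e}_j$ the $j$th unit vector, set
\[
\wh\lambda(t,u)=\frac{\wh\Lambda(t,u)-\wh\Lambda(t-b,u)}{b},\qquad
\wh g_j(t,u)=\frac{\wh\lambda(t,u+b{\bf e}_j)-\wh\lambda(t,u)}{b\,\wh\lambda(t,u)} .
\]
Replace $\wh g_j(t,u)$ by zero unless $t\ge b$, $\wh\lambda(t,u)>0$, and both $m(t,u)$ and $m(t,u+b{\bf e}_j)$ are at least $m^{1/2}$. Put $\wh W(t,x)=\wh g(t,\wt\beta\tr x)\otimes x_l$.

\item Let $A=(1,\wh W\tr)\tr$. From the second auxiliary sample compute
\[
\wh\Gamma(h)=\frac1{m(m-1)h^d}\sum\int_0^\tau Y_j(t)Y_k(t)A(t,X_j)\tr A(t,X_k)\,dt .
\]
The sum is over the ordered pairs $j\ne k$ for which $\wt\beta\tr X_j$ and $\wt\beta\tr X_k$ share an $h$-cube. Put $h_i=2^iH$ and $\ell_i=2^{2si}$, an integer. Choose the largest $i\ge0$ such that
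\[
\ell_i\le\log n\quad\text{and}\quad\wh\Gamma(h_i/\ell_i)-\wh\Gamma(h_i)\le\ell_i^{-2},
\]
or $i=0$ if there is none. Denote the chosen values by $\wh h$ and $\wh\ell$.

\item In the main sample, form the residuals at $(\wt\beta,\wh h)$ and return
\[
\wh\beta=\wt\beta+\wh\cI^{-1}U_n(\wt\beta,\wh h;\wh W),\qquad
\wh\cI=\frac1n\sum_{i=1}^n\int_0^\tau\{(R\wh W)_i(t)\}^{\otimes2}dN_i(t).
\]
If $\wh\cI$ is singular, return $\wt\beta$.
\end{enumerate}

\section{Asymptotics}\label{sec:asym}

We work under three conditions.

\begin{enumerate}[label=C\arabic*]
\item\label{c1} ({\itshape The boundedness.}) The set $\cB$ is compact and contains $\beta_0$, and $X$ is bounded. The vectors $\beta\tr X$, $\beta\in\cB$, have uniformly bounded Lebesgue densities.
\item\label{c2} ({\itshape The hazard.}) The function $\lambda_0$ is measurable and bounded away from zero on $[0,\tau]\times\R^d$, and $\sup_t\|\lambda_0(t,\cdot)\|_{(s)}<\infty$ for $s=\max(1,d/2)$.
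\item\label{c3} ({\itshape The identifiability.}) We have $P_\beta\lambda_{\beta_0}\ne\lambda_{\beta_0}$ in $L^2(\mu)$ for every $\beta\in\cB\setminus\{\beta_0\}$, and $\cI$ is nonsingular.
\end{enumerate}

The index densities in \ref{c1} may be discontinuous and may vanish, and $X_l$ may be discrete. The conditional law of $C$ may have atoms and may depend on $X$ in any measurable way. When $s=1$, the gradient in (\ref{eq:score}) exists $\mu$-almost everywhere by Rademacher's theorem. The first part of \ref{c3} says that no other index describes the observable hazard. It follows from the unique root condition of \citet{zml}, because any such index would solve their population equation. The second part is needed for the variance bound to be finite.

Two lemmas describe the building blocks. Given $\beta$ and $h$, write $I_Q=I(\beta\tr X\in Q)$, and let $V\in[0,1)^d$ be the coordinatewise fractional part of $\beta\tr X/h$. Define the histogram
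\[
f_{a,h}(t,u)=h^{-d}E\{Y(t)a(t,X)I_Q\},\qquad u\in Q .
\]
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the Lebesgue norms on $[0,\tau]\times\R^d$.

\begin{Lem}\label{lem:proj}
Assume \ref{c1}. Let $\beta=\beta_n\in\cB$ and $h=h_n\to0$ be nonrandom, with $|\beta_n-\beta_*|=O(h_n)$. Let $a$ be bounded and measurable, and let $f_a(t,\cdot)$ be the density of the signed measure $B\mapsto E\{Y(t)a(t,X)I(\beta_*\tr X\in B)\}$.
\begin{enumerate}[label=(\roman*)]
\item For every Lipschitz function $\phi$ on $[0,1)^d$,
\[
\int_0^\tau\sum_Q\Big|E\{Y(t)a(t,X)\phi(V)I_Q\}-\int\phi(v)dv\int_Qf_a(t,u)du\Big|\,dt\to0 .
\]
Moreover $\|f_{a,h}-f_a\|_1\to0$ and $\|f_{a,h}-f_a\|_2\to0$.
\item If also $nh^d\to\infty$, then for every $\eta>0$ there is $c>0$ such that $\pr(\|\Pi a-P_{\beta_*}a\|_n>\eta)\le e^{-cn}$ for all large $n$.
\end{enumerate}
\end{Lem}

\begin{Lem}\label{lem:aux}
Assume \ref{c1} and \ref{c2}. Run Steps 2 and 3 with $\wt\beta$ replaced by a nonrandom $\beta_n\in\cB$ such that $\beta_n-\beta_0=O(n^{-1/2})$.
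\begin{enumerate}[label=(\roman*)]
\item $\|\wh W-W_0\|\to0$ in probability. With probability tending to one, $\wh W$ is bounded by a fixed constant for $t\le\tau$ and $x$ in the support of $X$.
\item $\wh\ell\to\infty$ in probability. With probability tending to one, $\|f_{A,\wh h/\wh\ell}-f_{A,\wh h}\|_2\le2/\wh\ell$, where $A$ is held fixed in the histograms.
\end{enumerate}
\end{Lem}

\begin{Th}\label{th:initial}
Under \ref{c1}--\ref{c3}, $\wt\beta-\beta_0=O_p(n^{-1/2})$.
\end{Th}

\begin{Th}\label{th:eff}
Under \ref{c1}--\ref{c3}, for every $d\ge1$,
\[
\sqrt n(\wh\beta-\beta_0)=\cI^{-1}n^{-1/2}\sum_{i=1}^nS_{{\rm eff},i}+o_p(1)\to N(0,\cI^{-1})
\]
in distribution, and $\wh\cI\to\cI$ in probability.
\end{Th}

To see that $\cI^{-1}$ is still the efficiency bound at an interior $\beta_0$, consider the hazards $\lambda_0(t,\beta\tr x)\exp\{\gamma\tr\phi(t,\beta\tr x)\}$ with $\phi$ smooth and compactly supported. They satisfy \ref{c2}, and their scores are $\int W_0dM$ and $\int\phi\,dM$. The components of such $\phi$ are dense in the range of $P_{\beta_0}$, so the information for $\beta$ in these submodels comes arbitrarily close to $\cI$. Hence $\wh\beta$ is efficient.

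We next let $s>1$ be arbitrary. Uniform statements need a quantitative form of the conditions. Fix a compact $\cB$ with nonempty interior. Let $\mathcal P(s,L)$ consist of the distributions in the model, with $\beta_0\in\cB$, such that $|X|$, the densities in \ref{c1}, $1/\lambda_0$ and $\sup_t\|\lambda_0(t,\cdot)\|_{(s)}$ are at most $L$, $\pr(C=\tau\mid X)\ge1/L$, and
\begin{equation}\label{eq:sep}
\int_0^\tau E\,\var\{\Lambda_0(t,\beta_0\tr X)\mid\beta\tr X\}\,dt\ge|\beta-\beta_0|^2/L\qquad\text{for all }\beta\in\cB .
\end{equation}
Put
\[
\alpha=\min\Big(\frac12,\ \frac{s+1}{d+2}\Big),
\]
so that $\alpha<1/2$ exactly when $s<d/2$.

\begin{Th}\label{th:upper}
For every $s>1$ and $L$ there is an estimator $\check\beta$ such that
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{\mathcal P(s,L)}\pr(|\check\beta-\beta_0|>Kn^{-\alpha})=0 .
\]
\end{Th}

\begin{Th}\label{th:lower}
Let $1<s<d/2$ and let $L$ be large enough. There is a family $\cM\subset\mathcal P(s,L)$, in which $X$ is uniform on the unit ball and \ref{c1} and \ref{c3} hold, with the following properties. For every sequence of estimators $\bar\beta_n$ and every $\alpha'>\alpha$,
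\begin{enumerate}[label=(\roman*)]
\item $\liminf_n\sup_{\cM}\pr(|\bar\beta_n-\beta_0|>n^{-\alpha'})\ge1/2$;
\item at some fixed member of $\cM$, $\limsup_n\pr(|\bar\beta_n-\beta_0|>n^{-\alpha'})\ge1/3$.
\end{enumerate}
\end{Th}

Take $\alpha'<1/2$ in (ii). It follows that for $d\ge3$ no estimator satisfies Theorem \ref{th:initial} or Theorem \ref{th:eff} if $d/2$ is replaced by a smaller number in \ref{c2}.

\section{Discussion}\label{sec:discuss}

Among the smoothness levels $s\ge1$, efficient estimation under unrestricted censoring is possible exactly when $s\ge d/2$. In the family $\cM$ the covariate distribution is known, and every subject has probability at least $1/4$ of complete follow-up. The loss of the root-$n$ rate is therefore due neither to an unknown design nor to a lack of positivity.

Some questions remain. Theorems \ref{th:upper} and \ref{th:lower} determine the exponent but leave a factor $n^{o(1)}$ open. If the censoring and the covariate distribution are known to be smooth, less may be needed of the hazard. We have taken $d$ as given, and we report no numerical experiments. The grid search in Step 1 is costly when $q$ is large. The proof of Theorem \ref{th:eff} allows it to be replaced by any root-$n$ consistent estimator rounded to $\cB_n$.

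\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\setcounter{subsection}{0}

We write $\lesssim$ for inequality up to a constant free of $n$, and $c$ for a positive constant that may change between occurrences. The vector $\bp(v)$ is a basis of the polynomials of degree at most $r$, orthonormal on $[0,1)^d$, with first component $1$. In Sections \ref{sec:a1}--\ref{sec:a4}, $s$ and $H$ are as in (\ref{eq:s}).

We use Bernstein's inequality for martingales \citep[Lemma 2.1]{vdg}. If a martingale starts at zero, has jumps bounded by $j$ and has predictable variation at most $v$, then its terminal value exceeds $x$ in modulus with probability at most $2\exp[-x^2/\{2(v+jx)\}]$.

\subsection{Proof of Lemma \ref{lem:proj}}\label{sec:a1}

(i) By dominated convergence we may fix $t$. Given $\eta>0$, choose a finitely valued function $X'$ of $X$ with $|X-X'|\le\eta$, and put $U'=\beta_*\tr X+(\beta_n-\beta_*)\tr X'$. Then $|U'-\beta_n\tr X|\lesssim\eta h$. By \ref{c1}, $\beta_n\tr X$ lies within this distance of the boundary of its cube with probability $O(\eta)$. Replacing $\beta_n\tr X$ by $U'$ in $I_Q$ and $V$ therefore changes the sum by $O(\eta)$.

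On each event $\{X'=x'\}$, $U'$ is a translate of $\beta_*\tr X$ by a vector tending to zero. Translation is continuous in $L^1$, so the density of $B\mapsto E\{Y(t)a(t,X)I(U'\in B)\}$ converges to $f_a(t,\cdot)$ in $L^1$. Finally, with $v(u)$ the fractional part of $u/h$,
\[
\sum_Q\Big|\int_Qf(u)\Big[\phi\{v(u)\}-\int\phi\Big]du\Big|\to0\qquad\text{for every }f\in L^1(\R^d).
\]
This is clear for continuous $f$ with compact support, and such $f$ are dense. Letting $\eta\to0$ proves the first assertion.

The case $\phi=1$ gives $\|f_{a,h}-f_a\|_1\to0$, because the cube averages of an integrable function converge to it in $L^1$. The functions are uniformly bounded, so they also converge in $L^2$.

(ii) We first prove two inequalities. For a bounded function $\psi(t,x)$, possibly vector or matrix valued, put
\[
[\psi]=\int_0^\tau\sum_Q|E\{Y(t)\psi(t,X)I_Q\}|\,dt,
\]
and let $[\psi]_n$ be its sample version. Abbreviate $\bp(V)$ to $\bp$, and put $\Omega=\bp\bp\tr-{\bf I}$. For uniformly bounded $\xi$, which may depend on $n$,
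\begin{align}
\|\Pi\xi\|_n^2&\lesssim[\xi\bp]_n+[\Omega]_n,\label{eq:p1}\\
E\|\Pi\xi\|_n^2&\lesssim[\xi\bp]+[\Omega]+(nh^d)^{-1}.\label{eq:p2}
\end{align}
Indeed, fix $(t,Q)$ and sum over the $k\ge1$ subjects at risk in $Q$. If $|\sum\Omega_i|\le k/2$, their Gram matrix is at least $k{\bf I}/2$, so $\sum(\Pi\xi)_i^2\le2|\sum\xi_i\bp_i|^2/k$. Otherwise $\sum(\Pi\xi)_i^2\le\sum\xi_i^2\lesssim k\lesssim|\sum\Omega_i|^2/k$. In both cases
\[
\sum(\Pi\xi)_i^2\lesssim k^{-1}\Big(\Big|\sum\xi_i\bp_i\Big|^2+\Big|\sum\Omega_i\Big|^2\Big).
\]
The two sums on the right are $O(k)$, which gives (\ref{eq:p1}). Given $k$, the subjects are independent and identically distributed. Hence a bounded $\psi$ with conditional mean $\bar\psi$ satisfies $E(k^{-1}|\sum\psi_i|^2\mid k)\lesssim k|\bar\psi|+1$. Only $O(h^{-d})$ cubes have positive probability, so (\ref{eq:p2}) follows.

Now put $\psi=P_{\beta_*}a$ and $\xi=a-\psi$. Both are bounded, and $\Pi a-\psi=\Pi\xi-R\psi$. Since $f_\xi=0$ and $\Omega$ integrates to zero over $[0,1)^d$, part (i) gives $[\xi\bp]+[\Omega]\to0$. The mean of $[\xi\bp]_n+[\Omega]_n$ exceeds this by at most a constant times $\sum_Q(EI_Q/n)^{1/2}\lesssim(nh^d)^{-1/2}$. Changing one observation changes $[\xi\bp]_n+[\Omega]_n$ by $O(1/n)$. The bounded differences inequality and (\ref{eq:p1}) now show that $\pr(\|\Pi\xi\|_n>\eta/2)$ is exponentially small.

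Next choose a bounded, uniformly continuous function $\psi'$ of $(t,\beta_*\tr x)$ with $\|\psi-\psi'\|<\eta/4$. Within a cube, $\beta_*\tr X_i$ varies by $O(h)$. Thus $\|R\psi\|_n\le\|\psi-\psi'\|_n+o(1)$, and Hoeffding's inequality completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:aux}}

(i) Stop the Nelson--Aalen estimator of each $b^3$-cube when fewer than $m^{1/2}$ subjects remain at risk. Its martingale part then has variance $O(m^{-1/2})$. There are $O(b^{-3d})$ relevant cubes. By Doob's inequality, with probability tending to one all these martingales are bounded by $b^3$. On that event, since $\lambda_0$ is Lipschitz in the index,
\[
\wh\Lambda(t',u)=\Lambda_0(t',u)+O(b^3)\qquad\text{for all }t'\le t,\text{ whenever }m(t,u)\ge m^{1/2}.
\]
Take $u=\beta_n\tr x$ and $t\ge b$, and suppose the two count conditions of Step 2 hold. Then $\wh\lambda(t,u)$ and $\{\wh\lambda(t,u+b{\bf e}_j)-\wh\lambda(t,u)\}/b$ differ by $O(b)$ from
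\[
\int_0^1\lambda_0(t-by,\beta_0\tr x)\,dy\quad\text{and}\quad
\int_0^1\!\!\int_0^1\partial_j\lambda_0(t-by,\beta_0\tr x+by'{\bf e}_j)\,dy\,dy',
\]
respectively. Both averages are bounded, and the first is bounded away from zero. This bounds $\wh W$. By continuity of translation and \ref{c1}, the averages converge in $L^2(\mu)$ to $\lambda_0(t,\beta_0\tr x)$ and $\partial_j\lambda_0(t,\beta_0\tr x)$.

It remains to show that the count conditions fail on a set of $\mu$-measure $o_p(1)$. Let $f=f_{1,b^3}$, and let $y$ be $0$ or $b{\bf e}_j$. Translation by $y$ preserves the partition. The count $m(t,u)$ is binomial with mean $mb^{3d}f(t,u)$. For each $\eta>0$, Chebyshev's inequality shows that the expected measure of the failure set is
\begin{align*}
\iint f(t,u)\,\pr\{m(t,u+y)<m^{1/2}\}\,du\,dt
&\le\iint f(t,u)I\{f(t,u+y)<\eta\}\,du\,dt+o(1)\\
&\le O(\eta)+\|f(\cdot,\cdot+y)-f\|_1+o(1).
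\end{align*}
The last norm tends to zero because $f$ converges in $L^1$, by Lemma \ref{lem:proj}(i). This proves (i).

(ii) Condition on the first auxiliary sample, on the event that $\wh W$ is bounded. The U-statistic $\wh\Gamma(h)$ has mean $\|f_{A,h}\|_2^2$. By \ref{c1} its kernel has bounded conditional mean and second moment $O(h^{-d})$. For $h\ge H/\log n$ its variance is therefore
\[
O(m^{-1}+m^{-2}h^{-d})=O\{n^{-1/2}(\log n)^d\}.
\]
The partitions are nested, so $\wh\Gamma(h_i/\ell_i)-\wh\Gamma(h_i)$ has mean $\|f_{A,h_i/\ell_i}-f_{A,h_i}\|_2^2$. With probability tending to one, all the $O(\log\log n)$ differences in Step 3 lie within $(\log n)^{-2}$ of their means.

For fixed $i$, both $h_i$ and $h_i/\ell_i$ are of order $H\ge n^{-1/2}$. By part (i) and Lemma \ref{lem:proj}(i), the two histograms converge in $L^2$ to the same limit, in probability. Hence every fixed $i$ passes the test with probability tending to one, and $\wh\ell\to\infty$. At the selected index the mean is at most $\wh\ell^{-2}+(\log n)^{-2}\le2\wh\ell^{-2}$.\qed

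\subsection{Proof of Theorem \ref{th:initial}}

For $|a|\le1$ we have $\sum_iY_i(t)(Ra)_i^2(t)\le n$. So the martingale with terminal value $M_n(\beta,h;a)$ has predictable variation $O(1/n)$ and jumps at most $n^{-1/2}$. Consequently
\begin{equation}\label{eq:tail}
E|M_n|\lesssim n^{-1/2},\qquad\pr(|M_n|>xn^{-1/2})\le2e^{-cx}\quad(x\ge1).
\end{equation}
Let $\beta_n^0$ be a point of $\cB_n$ nearest to $\beta_0$. By (\ref{eq:decomp}), $|U_n(\beta_n^0,h;a_k)|\le|M_n|+O(n^{-1/2}+h^s)$. Since $\sum_{h\in\mathcal H}h^{-s}\lesssim n^{1/2}$, we obtain $EJ_n(\beta_n^0)=O(1)$.

Fix $K$ and a sequence $K_n\to\infty$. Write $\delta=\beta-\beta_0$, and let $\cB_n'$ be the set of $\beta\in\cB_n$ with $\sqrt n|\delta|\ge K_n$. We claim that
\begin{equation}\label{eq:claim}
\max_{\beta\in\cB_n'}(\sqrt n|\delta|)^{q+1}\pr\{J_n(\beta)\le K\}\to0 .
\end{equation}
The sum of $(\sqrt n|\delta|)^{-q-1}$ over $\cB_n'$ is bounded. So the claim gives
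\[
\pr(\wt\beta\in\cB_n')\le\pr\{J_n(\beta_n^0)>K\}+o(1)\le O(1/K)+o(1).
\]
As $K$ and $K_n$ are arbitrary, the theorem follows.

Suppose that (\ref{eq:claim}) fails along a sequence $\beta_n\in\cB_n'$. Passing to a subsequence, assume that $\beta_n\to\beta_*$ and $\delta_n/|\delta_n|\to v$. The functions $D_n=(\lambda_{\beta_0}-\lambda_{\beta_n})/|\delta_n|$ are uniformly bounded. They converge in $L^2(\mu)$ to
\[
D=\begin{cases}(\lambda_{\beta_0}-\lambda_{\beta_*})/|\beta_*-\beta_0|,&\beta_*\ne\beta_0,\\-\lambda_{\beta_0}v\tr W_0,&\beta_*=\beta_0.\end{cases}
\]
In either case \ref{c3} gives $D\ne P_{\beta_*}D$. The span of the $a_k$ is dense in $L^2(\mu)$, so for some $k$
\[
\kappa=|\langle a_k-P_{\beta_*}a_k,D\rangle|>0 .
\]

Fix $\eta>0$. We choose $h_n\in\mathcal H$ such that, for large $n$,
\[
h_n\to0,\qquad nh_n^d\to\infty,\qquad|\beta_n-\beta_*|=O(h_n),\qquad h_n^s\le\eta|\delta_n| .
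\]
If $\beta_*\ne\beta_0$, take $h_n$ of order $\max(|\beta_n-\beta_*|,H^{1/2})$. If $\beta_*=\beta_0$, take the largest $h_n\in\mathcal H$ with $h_n^s\le\eta|\delta_n|$. Then $h_n\ge h_n^s\ge2^{-s}\eta|\delta_n|$ and $nh_n^d\ge nh_n^{2s}\to\infty$, as required.

By Lemma \ref{lem:proj}(ii) and Hoeffding's inequality, $|\langle Ra_k,D_n\rangle_n|\ge3\kappa/4$ except with probability $O(e^{-cn})$. By (\ref{eq:tail}), $|M_n|\le\kappa|\delta_n|/4$ except with probability $2\exp(-c\sqrt n|\delta_n|)$. Outside these events (\ref{eq:decomp}) yields
\[
J_n(\beta_n)\ge2^{-k}\{\kappa/(2\eta)-O(1)\},
\]
where the $O(1)$ term is free of $\eta$. For small $\eta$ this exceeds $K$. Hence $\pr\{J_n(\beta_n)\le K\}\lesssim\exp(-c\sqrt n|\delta_n|)$, which contradicts the choice of $\beta_n$.\qed

\subsection{Proof of Theorem \ref{th:eff}}\label{sec:a4}

We use Le Cam's discretization argument \citep[see][]{bkrw}. By Theorem \ref{th:initial}, with probability arbitrarily close to one, $\wt\beta$ is one of a bounded number of grid points within $O(n^{-1/2})$ of $\beta_0$. It therefore suffices to replace $\wt\beta$ by a nonrandom $\beta_n=\beta_0+\delta_n$ with $\delta_n=O(n^{-1/2})$, and to prove
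\begin{equation}\label{eq:goal}
U_n(\beta_n,\wh h;\wh W)=\frac1n\sum_{i=1}^nS_{{\rm eff},i}-\cI\delta_n+o_p(n^{-1/2}),\qquad\wh\cI=\cI+o_p(1).
\end{equation}
Now $(\wh W,\wh h,\wh\ell)$ is independent of the main sample. By Lemma \ref{lem:aux} we may treat it as a nonrandom sequence $(W,h,\ell)$, with $W$ uniformly bounded and
\[
\|W-W_0\|\to0,\qquad\ell\to\infty,\qquad\ell\le\log n,\qquad\|f_{A,h/\ell}-f_{A,h}\|_2\le2/\ell .
\]
Note that $\sqrt nh^s=\ell^{1/2}$, $nh^d\ge\ell$, and $n^{-1/2}\le h\to0$.

Put $\wt W=W_0-P_{\beta_0}W_0$. Lemma \ref{lem:proj}(ii) gives
\[
\|RW-\wt W\|_n\le\|W-W_0\|_n+\|\Pi W_0-P_{\beta_0}W_0\|_n=o_p(1).
\]
The left side is bounded, so $E\|RW-\wt W\|_n^2\to0$. By the martingale isometry, the first term in (\ref{eq:decomp}) is $n^{-1}\sum_iS_{{\rm eff},i}+o_p(n^{-1/2})$. Also, $n^{-1}\sum_i\int|(RW)_i-\wt W(t,X_i)|^2dN_i$ has mean tending to zero. The law of large numbers then gives $\wh\cI\to\cI$.

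By dominated convergence, $\|\lambda_{\beta_0}-\lambda_{\beta_n}+\lambda_{\beta_0}W_0\tr\delta_n\|=o(n^{-1/2})$. Hence the second term in (\ref{eq:decomp}) is
\[
-\langle\wt W,\lambda_{\beta_0}W_0\tr\rangle\delta_n+o_p(n^{-1/2})=-\cI\delta_n+o_p(n^{-1/2}),
\]
because $\wt W$ is orthogonal to $\lambda_{\beta_0}P_{\beta_0}W_0$.

It remains to bound the third term. Call $\phi(t,x)$ \emph{centered} if, for each $(t,Q)$, it is a function of $V$ that integrates to zero over $[0,1)^d$, and these functions are bounded and Lipschitz uniformly in $(t,Q,n)$. Let $\bar\phi$ be obtained by averaging $\phi$ over each $(h/\ell)$-cube. Then $|\phi-\bar\phi|\lesssim1/\ell$. Since $f_{A,h}$ is constant on $Q$,
\[
E\{Y(t)A\bar\phi I_Q\}=\int_Qf_{A,h/\ell}\,\bar\phi\,du=\int_Q(f_{A,h/\ell}-f_{A,h})\,\bar\phi\,du .
\]
It follows that
\begin{equation}\label{eq:centered}
[\phi]+[W\phi]\lesssim1/\ell\qquad\text{for every centered }\phi .
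\end{equation}

On each cube, subtract from $\lambda_0(t,\cdot)$ its Lebesgue projection onto the polynomials of degree at most $r$. Evaluate the remainder at $\beta_n\tr x$ and call it $h^s\rho(t,x)$. Since $s\ge1$, Taylor's theorem shows that $\rho$ is uniformly bounded and Lipschitz in $V$. Thus $\rho\bp$, $\Omega$ and the nonconstant components of $\bp$ are centered.

On each cube put $\xi=W-E\{W(t,X)\mid Y(t)I_Q=1\}$. Then $\xi$ is bounded, $R\xi=RW$ and $[\xi]=0$. By (\ref{eq:centered}), applied componentwise,
\[
[\xi\rho]+[\xi\bp\tr]+[\rho\bp]+[\Omega]\lesssim1/\ell .
\]
So $\langle\xi,\rho\rangle_n=O(1/\ell)+O_p(n^{-1/2})$, and (\ref{eq:p2}) gives $E\|\Pi\xi\|_n^2+E\|\Pi\rho\|_n^2\lesssim1/\ell$. Therefore
\[
\sqrt n\langle RW,R\lambda_{\beta_n}\rangle_n=\ell^{1/2}\{\langle\xi,\rho\rangle_n-\langle\Pi\xi,\Pi\rho\rangle_n\}=O_p(\ell^{-1/2})=o_p(1).
\]
This proves (\ref{eq:goal}). The central limit theorem gives the limit law.\qed

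\subsection{Proof of Theorem \ref{th:upper}}

All constants in this proof are uniform over $\mathcal P(s,L)$ and $\beta\in\cB$. Put
\[
H=n^{-1/d},\qquad\eps=1/\lceil\eps_0^{-1}n^{(1-2\alpha)/d}\rceil,\qquad n_*=n\eps^d,
\]
where the small constant $\eps_0$ is chosen last. Then $\eps\le\eps_0$, $n_*$ is of order $n^{2\alpha}$, and $\eps H^s\lesssim n^{-\alpha}$.

\emph{The estimator.} For $\beta\ne\beta_0$ let $\delta=\beta-\beta_0$ and $D=(\lambda_{\beta_0}-\lambda_\beta)/|\delta|$. Writing $D$ as an integral of the gradient along a segment shows that it is uniformly bounded and uniformly H\"older in $x$ on $\{|x|\le L\}$, with exponent $\min(s-1,1)$. Divide $[0,\tau]$ into intervals of a small fixed length $b$, and let $\bar D$ be the time average of $D$ on each. By the Arzel\`a--Ascoli theorem, the set of all possible $\bar D$ contains a finite $b$-net $\mathcal A$ for the supremum norm.

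Let $k$ be the length of $\bp$. For a given $\beta$, call an $H$-cube $Q$ \emph{usable} if it contains exactly $k+2$ of the points $\beta\tr X_i$ and the following holds when they are numbered $1,\dots,k+2$ in sample order. The first two share an $\eps H$-cube, and
\[
|\det\{\bp(V_3),\dots,\bp(V_{k+2})\}|\ge c_2,
\]
where $V_i$ is the position within $Q$ and $c_2$ is chosen below. In a usable cube there are unique weights with $w_1=1$, $w_2=-1$ and $\sum_iw_i\bp(V_i)=0$. They satisfy $|w_i|\lesssim\eps$ for $i\ge3$. The Taylor remainder of $\lambda_0(t,\cdot)$ on $Q$ is $O(H^s)$, and its gradient is $O(H^{s-1})$. Hence
\begin{equation}\label{eq:stencil}
\Big|\sum_iw_i\lambda_\beta(t,X_i)\Big|\lesssim\eps H^s\lesssim n^{-\alpha}.
\end{equation}
With $Y_Q=\prod_{i=1}^{k+2}Y_i$, define
\[
U_n^*(\beta;a)=\frac1{n_*}\sum_{Q\text{ usable}}\int_0^\tau Y_Q(t)\{a(t,X_1)-a(t,X_2)\}\sum_iw_i\,dN_i(t).
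\]
Let $\check\beta$ minimize $\max_{a\in\mathcal A}|U_n^*(\beta;a)|$ over a maximal $n^{-\alpha}$-separated subset of $\cB$.

\emph{The usable cubes.} Condition (\ref{eq:sep}) says that $\int_0^\tau E\var(\int_0^tD\mid\beta\tr X)dt\ge1/L$. Also $\int_0^t(D-\bar D)=O(b)$. By the Cauchy--Schwarz inequality there is $c_0>0$ such that, for all small $b$,
\[
\int_0^\tau E\var\{\bar D(t,X)\mid\beta\tr X\}dt\ge c_0 .
\]
For a cube $B$ let $p_B=\pr(\beta\tr X\in B)$ and $v_B=\int_0^\tau\var\{\bar D(t,X)\mid\beta\tr X\in B\}dt$. Coarser conditioning increases the mean variance. So $\sum_Bp_Bv_B\ge c_0$, where the sum is over the $\eps H$-cubes.

Call a cube of either size \emph{heavy} if its probability is at least $c_1$ times its volume. The other cubes have total probability $O(c_1)$. For small $c_1$, the heavy $\eps H$-cubes inside heavy $H$-cubes therefore contribute at least $c_0/2$ to the last sum. In a heavy $H$-cube, $V$ has conditional density at most $L/c_1$. The determinant above is a nonzero polynomial. We can thus fix $c_2$ so that, in every heavy $H$-cube, the determinant condition has conditional probability at least $1/2$.

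Let $n_\beta$ be the number of usable cubes, and put
\[
\Sigma_\beta=\sum_{Q\text{ usable}}Y_Q(\tau)\int_0^\tau\{\bar D(t,X_1)-\bar D(t,X_2)\}^2dt .
\]
Suppose for the moment that the sample size is Poisson with mean $n$. Then both are sums of independent, bounded, nonnegative variables, and $En_\beta\le n^2\sum_Bp_B^2\le Ln_*$. We have $E\{Y(\tau)\mid X\}\ge e^{-L\tau}/L$. A heavy $Q$, for which $c_1\le np_Q\le L$, thus contributes to $E\Sigma_\beta$ at least a constant times
\[
e^{-np_Q}(np_Q)^k\,n^2\sum_{B\subset Q}p_B^2v_B\gtrsim n_*\sum_{B\subset Q,\ B\text{ heavy}}p_Bv_B .
\]
Hence $E\Sigma_\beta\ge2c_3n_*$, with $c_3>0$ free of $b$ and $\eps_0$. By Chernoff's bounds,
\begin{equation}\label{eq:good}
n_\beta\le2Ln_*\qquad\text{and}\qquad\Sigma_\beta\ge c_3n_*
\end{equation}
except with probability $2e^{-cn_*}$. At $\beta=\beta_0$ we use only the first inequality. Conditioning the sample size to equal $n$ multiplies the exceptional probability by at most $O(\sqrt n)$. The grid has polynomial size, so with probability tending to one (\ref{eq:good}) holds at all grid points.

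\emph{The rate.} On this event, (\ref{eq:stencil}) shows that the compensator of $U_n^*(\beta;a)$ is $O(|\delta|+n^{-\alpha})$ for every $a\in\mathcal A$. Now take $a\in\mathcal A$ within $b$ of $\bar D$. Since $Y_Q$ is the indicator of an initial interval,
\[
\int Y_Q\{a(t,X_1)-a(t,X_2)\}\sum_iw_iD(t,X_i)\,dt=\int Y_Q\{\bar D(t,X_1)-\bar D(t,X_2)\}^2dt+O(b+\eps).
\]
Choose $b$ and $\eps_0$ small. By (\ref{eq:stencil}) and (\ref{eq:good}), the compensator for this $a$ is then at least $c_3|\delta|/2-O(n^{-\alpha})$.

Given covariates with $n_\beta\le2Ln_*$, the martingale part of $U_n^*(\beta;a)$ has jumps and predictable variation $O(1/n_*)$. For $x\ge1$ it exceeds $xn^{-\alpha}$ in modulus with probability at most $2e^{-cx}$. Hence the criterion is $O_p(n^{-\alpha})$ at the grid point nearest to $\beta_0$. For large $K$, it is at least $c_3|\delta|/4$ at all grid points with $|\delta|>Kn^{-\alpha}$, except with probability
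\[
o(1)+\sum_{|\delta|>Kn^{-\alpha}}2\exp(-cn^\alpha|\delta|).
\]
The sum tends to zero as $K\to\infty$, uniformly in $n$. The theorem follows.\qed

\subsection{Proof of Theorem \ref{th:lower}}

Rescale time so that $\tau=1$.

\emph{The family $\cM$.} Let $X$ be uniform on the unit ball. Fix a smooth $F^\circ:\R^d\to[0.4,0.6]$, with bounded derivatives, that equals $1/2+c|u|^2$ on a ball containing all $\beta\tr x$ with $\beta\in\cB$ and $|x|\le1$. Let $\cM$ consist of the triples $(\beta,F,G)$ such that $\beta$ is interior to $\cB$, $\|F-F^\circ\|_{(s)}<c_4$, and $G$ is a Borel function with $\sup|G-1/2|<1/4$. Here $c_4<0.1$ is small. The triple stands for the distribution with
\[
\pr(T\le t\mid X)=tF(\beta\tr X)\quad(t\le1),\qquad\pr(C=1\mid X)=G(X)=1-\pr(C=0\mid X).
\]
Its hazard is $F/(1-tF)$. Condition \ref{c1} and the bounds defining $\mathcal P(s,L)$ are clear, apart from (\ref{eq:sep}). We show that
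\begin{equation}\label{eq:sepF}
E\var\{F(\beta\tr X)\mid{\beta'}\tr X\}\gtrsim|\beta-\beta'|^2\qquad(\beta,\beta'\in\cB).
\end{equation}

The upper blocks are identities, so there is a unit vector $w$ with ${\beta'}\tr w=0$ and $|\beta\tr w|\gtrsim|\beta-\beta'|$. For polynomials $P$ of degree at most two,
\[
E\var\{P(X)\mid X-ww\tr X\}\gtrsim E[\{\partial_wP(X)\}^2].
\]
Indeed, the two sides are nonnegative quadratic forms with the same kernel on a finite dimensional space, and the constant is free of $w$ by rotation invariance. For $P(x)=|\beta\tr x|^2$ the right side is of order $|\beta\beta\tr w|^2\ge|\beta\tr w|^2$. Since ${\beta'}\tr X$ is a function of $X-ww\tr X$, (\ref{eq:sepF}) holds for $F^\circ$. It extends to $F$ for small $c_4$, because $(F-F^\circ)(\beta\tr X)$ is within $O(c_4|\beta-\beta'|)$ of a function of ${\beta'}\tr X$.

The map $F\mapsto-\log(1-tF)$ has slope at least $t$, so (\ref{eq:sepF}) gives (\ref{eq:sep}). The measure $\mu$ is equivalent to the product of Lebesgue measure and the law of $X$, so (\ref{eq:sepF}) also gives the first part of \ref{c3}. Now divide (\ref{eq:sepF}) by $|\beta-\beta'|^2$ and let $\beta\to\beta'$ in a direction $v$. This shows that $v\tr\{\nabla F({\beta'}\tr X)\otimes X_l\}$ is not a function of ${\beta'}\tr X$, which gives the second part.

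\emph{A local statement suffices.} With the norms above, $\cM$ is an open subset of a Banach space. We will prove that, for every nonempty open $\mathcal O\subset\cM$,
\begin{equation}\label{eq:local}
\liminf_n\sup_{\mathcal O}\pr(|\bar\beta_n-\beta|>n^{-\alpha'})\ge1/2 .
\end{equation}
This contains (i). For fixed $n$, the law of the data is continuous on $\cM$ in total variation, so the probability in (\ref{eq:local}) is lower semicontinuous. The set on which it is at most $1/3$ for all $n\ge n_0$ is therefore closed. By (\ref{eq:local}) it has empty interior. By Baire's theorem these sets, for $n_0=1,2,\dots$, do not cover $\cM$, which is (ii).

\emph{Scales.} Fix $(\beta_0,F_0,G_0)\in\mathcal O$. Fix $\eta\in(0,1)$ with $\alpha+2\eta<\alpha'$, an integer $K>1/\eta$, and a small $\sigma>0$. Put
\[
H=n^{-(1+\eta)/d},\qquad\eps=n^{-(d-2s)/\{d(d+2)\}},\qquad\delta=n^{-\eta}\eps^{1+\eta}H^s .
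\]
Since $\eps n^{-s/d}=n^{-\alpha}$, we have
\begin{equation}\label{eq:scales}
n^{-\alpha-2\eta}\le\delta\le H,\qquad nH^d=n^{-\eta},\qquad n\delta^2\eps^{d-\eta}\le n^{-2\eta}.
\end{equation}
Choose $\beta_1$ with $|\beta_1-\beta_0|=\delta$. For $z\in\mathbb Z^d$ use the local coordinate $v=\beta_0\tr x/H-z$, and define the \emph{patch} $\mathcal X_z=\{x:|x|\le1,\ |v|_\infty\le2K+1\}$. There are $O(H^{-d})$ nonempty patches, and they have bounded overlap.

The next lemma says that a rough perturbation $e$ of the failure probability can be imitated, in moments, by smooth functions of the index combined with perturbations of the censoring.

\begin{Lem}\label{lem:moment}
For $1\le i\le k\le K$ there are functions $\theta_i=\theta_i(v_1,\dots,v_k)\in[0,1]$, equivariant under relabeling of the points, with
\begin{equation}\label{eq:defect}
\int_{\max_j|v_j|_\infty\le2K+1}(1-\theta_i)^2\,dv_1\cdots dv_k\lesssim\eps^{d-\eta},
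\end{equation}
and with the following property. Let $e$ be a Borel function on $\mathcal X_z$ with $|e|\lesssim\delta$ that vanishes where $|v|_\infty>J$, for an integer $J\le2K$. Then there is a signed measure $\nu$ on countably many pairs $(f,g)$, with total variation $O(n^{-\eta})$, such that
\begin{equation}\label{eq:match}
\int\prod_{i=1}^kf(x_i)\prod_{i\in S}g(\beta_0\tr x_i)\,d\nu=\prod_{i\in S}\{\theta_ie(x_i)\}-I(S=\emptyset)
\end{equation}
for all $0\le k\le K$, $x_1,\dots,x_k\in\mathcal X_z$ and $S\subset\{1,\dots,k\}$. Each $f$ is a Borel map from $\mathcal X_z$ to $[1-\sigma,1]$. Each $g$ has the form $g(u)=H^sg^\circ(u/H-z)$, where $g^\circ$ vanishes for $|v|_\infty>J+1$ and its derivatives of orders $0,\dots,r+1$ are bounded by $\sigma$.
\end{Lem}

\begin{proof}
Let $\mathbb A_k$ be the set of functions on $\mathcal X_z^k$ of the form $\sum_lc_l\prod_i\psi_{li}(x_i)$, with Borel $|\psi_{li}|\le1$ and $\sum_l|c_l|<\infty$. Normed by the infimum of $\sum_l|c_l|$, it is a Banach algebra.

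Let $\mathcal T$ be the set of $(t_j)_{j\ne i}\in(0,\infty)^{k-1}$ with $\prod_j\max(t_j,1)\le\eps^{-2}$. Define a polynomial in $v$ by
\[
L_i(v)=\int_{\mathcal T}\prod_{j\ne i}\big\{(v-v_j)\tr(v_i-v_j)\exp(-t_j|v_i-v_j|^2)\,dt_j\big\},
\]
with $L_1=1$ if $k=1$. Then $L_i(v_j)=0$ for $j\ne i$. Put $\theta_i=L_i(v_i)$. It is zero if $v_i$ equals another $v_j$. Otherwise it is the probability of $\mathcal T$ for independent exponential variables $t_j$ with rates $|v_i-v_j|^2$. Markov's inequality with exponent $(d-\eta)/4$ gives
\[
(1-\theta_i)^2\lesssim\eps^{d-\eta}\prod_{j\ne i}|v_i-v_j|^{-(d-\eta)},
\]
and (\ref{eq:defect}) follows.

For a standard normal vector $\zeta$ in $\R^d$,
\[
y\exp(-t|y|^2)=(2t)^{-1/2}E\{\zeta\sin(\sqrt{2t}\,\zeta\tr y)\}.
\]
By the addition formula, $\sin\{\omega\tr(v_i-v_j)\}$ has norm at most $2$ in $\mathbb A_k$, and it is norm continuous in $\omega$. So the coefficients of $L_i$ lie in $\mathbb A_k$, with norms at most a constant times
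\[
\int_{\mathcal T}\prod_jt_j^{-1/2}dt_j\le\eps^{-1-\eta}\Big\{\int_0^\infty t^{-1/2}\max(t,1)^{-(1+\eta)/2}dt\Big\}^{k-1}\lesssim\eps^{-1-\eta}.
\]
Put $\Phi_k=H^{-s}\sum_{i=1}^ke(x_i)L_i$, with $\Phi_0=0$. Its coefficients are symmetric elements of $\mathbb A_k$ of norm $O(n^{-\eta})$, and $H^s\Phi_k(v_i)=\theta_ie(x_i)$.

Let $\mathcal V$ be the space of polynomials in $v$ of degree at most $K$. Fix a smooth $\varphi$ that equals one for $|v|_\infty\le J$ and zero for $|v|_\infty\ge J+1$. Polynomial interpolation on $\mathcal V$ provides finitely many $P_l\in\mathcal V$, as close to zero as we wish, and polynomial functions $q_l$ on $\mathcal V$, such that
\[
\Psi(P)=\sum_lq_l(P)\Psi(P_l)
\]
for every polynomial function $\Psi$ on $\mathcal V$ of degree at most $K$. Take the $P_l$ so small that $g_l^\circ=\varphi P_l$ meets the derivative bounds. Apply the formula to $\Psi(P)=\prod_{i\in S}\{H^s\varphi(v_i)P(v_i)\}$. The right side of (\ref{eq:match}) equals
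\[
\Psi(\Phi_k)-\Psi(0)=\sum_l\{q_l(\Phi_k)-q_l(0)\}\prod_{i\in S}g_l(\beta_0\tr x_i).
\]
It is thus enough to find, for each $l$, a signed measure on the functions $f$ whose $k$-point moment $\int\prod_{i\le k}f(x_i)$ equals $q_l(\Phi_k)-q_l(0)$ for all $0\le k\le K$.

This target is zero for $k=0$. For $k\ge1$ it is a symmetric element of $\mathbb A_k$ of norm $O(n^{-\eta})$, by the algebra property. By polarization it is a countable combination of functions $\prod_{i\le k}\psi(x_i)$ with $|\psi|\le1$, and the absolute coefficients sum to $O(n^{-\eta})$. For one such $\psi$ take $f=y_0+y_1\psi$, with $(y_0,y_1)$ in the box $[1-3\sigma/4,1-\sigma/4]\times[-\sigma/4,\sigma/4]$. There is a fixed, finitely supported signed measure on this box that extracts the coefficient of the monomial $y_1^k$ from every polynomial of degree at most $K$. Under it, the $k'$-point moment of $f$ is $\prod_{i\le k}\psi(x_i)$ for $k'=k$, and it is zero for all other $k'\le K$ by homogeneity. Summing over $\psi$, $k$ and $l$ gives $\nu$.
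\end{proof}

\emph{Two priors on a patch.} Fix $\chi\ge0$, continuous and supported in $|v|_\infty\le1$, with $\sum_z\chi(\cdot-z)=1$. For a pair $(f,g)$ attached to patch $z$, define
\[
\gamma_0(x)=g(\beta_0\tr x),\qquad\gamma_1(x)=g(\beta_1\tr x)+\chi(v)\{F_0(\beta_1\tr x)-F_0(\beta_0\tr x)\}.
\]
We grow a countable tree of such pairs, with levels $0,\dots,K$ and root $(1,0)$. At level $j$, $g$ will have bounded gradient and will vanish for $|u/H-z|_\infty>2j$. Then $e=\gamma_1-\gamma_0$ is $O(\delta)$ and vanishes for $|v|_\infty>2j+1$. For $j<K$, apply Lemma \ref{lem:moment} to this $e$ with $J=2j+1$. The children of $(f,g)$ are the pairs $(ff',g+g')$, as $(f',g')$ ranges over the atoms of $\nu$. They have the properties required at level $j+1$. At every level, $\gamma_0$ and $\gamma_1$ vanish off the patch.

Give the root the weights $w=1$ and $w'=0$. Give a child the weights
\[
w'(\text{child})=w(\text{parent})\,\nu(\{(f',g')\}),\qquad w(\text{child})=|w'(\text{child})| .
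\]
The weights $w'$ sum to zero, by (\ref{eq:match}) with $k=0$. So $\pi_0=(w+w')/\sum w$ and $\pi_1=w/\sum w$ are probability distributions on the tree. Level $K$ has total $w$-weight $O(n^{-K\eta})=O(1/n)$.

Take $k\le K$ points in the patch and $S\subset\{1,\dots,k\}$, and put $m_\iota=\prod_{i\le k}f(x_i)\prod_{i\in S}\gamma_\iota(x_i)$ for $\iota=0,1$. At a node of level less than $K$, expanding the product and using (\ref{eq:match}) gives
\[
m_0(f,g)+\int m_0(ff',g+g')\,d\nu=\prod_{i\le k}f(x_i)\prod_{i\in S}\{\gamma_0(x_i)+\theta_ie(x_i)\}.
\]
The right side would be $m_1(f,g)$ if every $\theta_i$ were one. Summing over the nodes with weights $w$, we obtain
\begin{equation}\label{eq:moments}
|E_{\pi_0}m_0-E_{\pi_1}m_1|\lesssim\delta\sum_{i\le k}(1-\theta_i)+1/n .
\end{equation}

\emph{The two mixtures.} Under hypothesis $\iota$, draw the pairs $(f_z,g_z)$ independently over the nonempty patches, each from its own $\pi_\iota$. Extend $f_z$ by one off its patch, and use the parameter
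\[
\beta=\beta_\iota,\qquad F=F_0+\sum_zg_z,\qquad G=G_0\prod_zf_z .
\]
By bounded overlap, the derivatives of $F-F_0$ of order $j\le r+1$ are $O(\sigma H^{s-j})$. Hence $\|F-F_0\|_{(s)}=O(\sigma)$, and likewise $\sup|G-G_0|=O(\sigma)$, with constants free of $\sigma$. For small $\sigma$ and large $n$, both priors are therefore supported in $\mathcal O$. By the choice of $\chi$,
\begin{equation}\label{eq:sum}
F(\beta_\iota\tr x)=F_0(\beta_0\tr x)+\sum_z\gamma_{\iota,z}(x).
\end{equation}

Given $X$, a subject is censored at $0$, fails, or survives to $1$, with probabilities $1-G$, $GF$ and $G(1-F)$. All three are at least $1/16$. An observed failure time is uniform under every parameter, so it can be ignored.

Condition on $X_1,\dots,X_n$, whose law is the same under both hypotheses. Link two subjects if they share a patch, and call the connected components clusters. Counting spanning trees on $K+1$ subjects shows that the probability of a cluster with more than $K$ subjects is $O\{n(nH^d)^K\}=o(1)$. Suppose there is no such cluster. Distinct clusters involve disjoint sets of patches, so their outcomes are independent under each mixture.

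The mixture probability of an outcome in one cluster is a linear combination, with boundedly many bounded coefficients, of the moments
\[
E\prod_{i\in B}G(X_i)\prod_{i\in S}F(\beta_\iota\tr X_i),\qquad S\subset B\subset\text{the cluster}.
\]
Insert (\ref{eq:sum}) and expand. Each term is a bounded factor common to both hypotheses, times a product over boundedly many patches of moments $E_{\pi_\iota}m_\iota$. The moment for a patch is formed from the subjects of $B$ in that patch. All outcome probabilities are at least $16^{-K}$, and squared Hellinger distance is subadditive over independent components. By (\ref{eq:moments}), the squared Hellinger distance between the two conditional mixtures is therefore at most a constant times
\[
\frac1n+\delta^2\sum_z\ \sum_{B}\ \sum_{i\in B}\{1-\theta_i(v_j:j\in B)\}^2,
\]
where $B$ ranges over the sets of at most $K$ subjects in $\mathcal X_z$. The density of $\beta_0\tr X$ is bounded. By (\ref{eq:defect}) and (\ref{eq:scales}), the expectation of this quantity is at most a constant times
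\[
\frac1n+\delta^2H^{-d}\sum_{k=1}^K(nH^d)^k\eps^{d-\eta}\lesssim\frac1n+n\delta^2\eps^{d-\eta}\to0 .
\]

Thus the total variation distance between the two mixture laws of the full sample tends to zero. For large $n$ we have $\delta>2n^{-\alpha'}$, so the events $|\bar\beta_n-\beta_\iota|\le n^{-\alpha'}$, $\iota=0,1$, are disjoint. Their probabilities under the respective mixtures sum to at most $1+o(1)$. This proves (\ref{eq:local}).\qed

\end{document}
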